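\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\th}{\theta}
\numberwithin{equation}{section}

\title[Nonideal ideals for arbitrary inner functions]
{Nonideal ideals and their hulls\\ for arbitrary inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an analytic Lipschitz or Zygmund algebra, or the algebra of analytic functions with a bounded derivative of a given order. For every inner function $\th$ and every $k$, we determine whether the ideal $\{f\in X:f\th^k\in X\}$ can be described by a size condition on $|f|$. The answer is governed by a geometric index of $\th$ that does not depend on $X$. Outside the Zygmund case, we also show that the ideal has an element of largest modulus, up to constants, and we compute that modulus. This removes the interpolation hypothesis from theorems of Dyakonov, disproves his conjecture on the decay of $f$ at the zeros of $\th$, and gives the correct rate.
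\end{abstract}

\maketitle

\section{Introduction and results}

Write $\D$ for the unit disk, $\T$ for its boundary, and $H^\infty$ for the algebra of bounded analytic functions on $\D$. Fix an integer $n\ge0$ and a number $\al>0$ with $n\le\al\le n+1$. We work in the algebra $X=X_n^\al$ of those $f\in H^\infty$ for which
$$\|f\|_X:=\|f\|_\infty+\sup_{z\in\D}\,(1-|z|)^{n+1-\al}|f^{(n+1)}(z)|<\infty.$$
For $n<\al<n+1$ this is the Lipschitz algebra $A^\al$. For $\al=n$ it is the Zygmund class $A^n$, and for $\al=n+1$ it is $H^\infty_{n+1}=\{f:f^{(n+1)}\in H^\infty\}$.

A nonconstant inner function $\th$ gives rise to the ideals
$$\J_k:=\{f\in X:\,f\th^k\in X\}\quad(k\in\N),\qquad \J_\infty:=\bigcap_k\J_k.$$
Following \cite{D4}, we call a linear subspace $Y$ of $X$ \emph{ideal} if the conditions $f\in Y$, $h\in X$ and $|h|\le|f|$ on $\D$ imply $h\in Y$. Otherwise $Y$ is \emph{nonideal}. We want to know which of the $\J_k$ are nonideal, and how large their elements can be.

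Two known facts will be used. Part (a) below is due to Havin \cite{H} for $A^\al$, $\al>0$, and to Shirokov \cite{S1} for $H^\infty_{n+1}$. Part (b) is due to Dyakonov; see \cite{D1,D2} and \cite[Theorems A and 1.3]{D4}.

\begin{tha}
{\rm(a)} If $f\in H^\infty$, $I$ is inner and $fI\in X$, then $f\in X$.

{\rm(b)} A function $f\in X$ lies in $\J_\infty$ if and only if, for some $\eps\in(0,1)$, one has $|f(z)|=O((1-|z|)^\al)$ on the set $\{z\in\D:|\th(z)|<\eps\}$.
\end{tha}

Thus the $\J_k$ decrease and $\J_\infty$ is ideal. Shirokov \cite{S1} found a Blaschke product with $\J_1\ne\J_2$ in $A^\al$, $\al>1$. He also showed that this cannot happen when all zeros have high multiplicity. Dyakonov \cite{D3,D4} then obtained a criterion within a special class of Blaschke products.

To describe that class, let $\{z_j\}$ be the zeros of $\th$, listed with multiplicities, let $\mu$ be its singular measure, and let $\si$ be the closure of $\{z_j\}\cup\operatorname{supp}\mu$. Consider the porosity condition
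\begin{equation}\label{por}
\sup_{\xi\in I}\dist(\xi,\si)\ge c|I|\quad\text{for all arcs }I\subset\T,
\end{equation}
with a fixed $c>0$. The \emph{$A^\al$-interpolating} Blaschke products ($\al\notin\N$) are the interpolating ones that satisfy \eqref{por}, by a theorem of Dyn'kin \cite{Dyn}. An \emph{$H^\infty_1$-interpolating} Blaschke product has simple zeros, satisfies \eqref{por}, and is a product of two interpolating ones; see \cite[Section 2]{D4}. Put $d_j:=\inf_{l\ne j}|z_j-z_l|$.

\begin{thb}[{\cite[Theorems 1.1, 1.2 and 1.4]{D4}}]
Let $n\ge1$. Suppose that either $n<\al<n+1$ and $\th$ is an $A^\al$-interpolating Blaschke product, or $\al=n+1$ and $\th$ is an $H^\infty_1$-interpolating one. Then $\J_n$ is nonideal if and only if
\begin{equation}\label{dya}
\sup_j\frac{d_j}{1-|z_j|}=\infty.
\end{equation}
In the first case, if $n/2<k\le n$, every $f\in\J_k$ satisfies
\begin{equation}\label{conj}
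|f(z_j)|=O\big(d_j^{\al-k}(1-|z_j|)^k\big).
\end{equation}
\end{thb}

Even within this class, the theorem does not decide whether $\J_k$ is ideal when $k<n$ and \eqref{dya} fails. It is conjectured in \cite{D4} that \eqref{conj} holds for all $1\le k\le n$.

We shall treat every $\th$ and every $k$. For this we need a substitute for $d_j$. Let $D(z,r)$ be the open disk with center $z$ and radius $r$. For $z\in\cD$ and $m\in\N$, let $r_m(z)$ be the largest $r\in[0,1]$ such that $D(z,r)$ contains fewer than $m$ of the $z_j$ and misses $\si\cap\T$. In particular, $r_1(z)=\min\{1,\dist(z,\si)\}$. Let $\nu$ be the sum of $\mu$ and the point masses of size $1-|z_j|$ at the $z_j$. For $0<r\le1$, define
\begin{equation}\label{Phi}
\Phi(z,r):=\frac1r+\int_{\cD}\frac{d\nu(w)}{(r+|w-z|)^2}
+\int_\T\log^+\!\frac r{r_1(\xi)}\,\frac{|d\xi|}{(r+|\xi-z|)^2},
\end{equation}
and set
$$R_m(z):=1/\Phi(z,r_m(z)),$$
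with $R_m(z)=0$ if $r_m(z)=0$. So $R_m\le r_m$, and the loss accounts for the mass and the entropy of the more distant part of $\si$. Finally, let $p(\th)$ be the least $p\in\N$ for which
$$\sup_j\frac{R_{p+1}(z_j)}{1-|z_j|}=\infty.$$
We put $p(\th)=\infty$ if there is no such $p$, and in particular if $\th$ has no zeros.

\begin{thm}\label{main}
Let $X$ be any of the algebras $X_n^\al$, let $\th$ be a nonconstant inner function, and let $k\in\N$ and $q=[n/k]$. The following are equivalent.

\smallskip{\rm(i.1)} $\J_k$ is nonideal.

\smallskip{\rm(ii.1)} Each of the inclusions $\J_1\supset\dots\supset\J_{k+1}$ is proper.

\smallskip{\rm(iii.1)} $\J_k\ne\J_{k+1}$.

\smallskip{\rm(iv.1)} $\sup_jR_{q+1}(z_j)/(1-|z_j|)=\infty$.

\smallskip{\rm(v.1)} $k\,p(\th)\le n$.
\end{thm}

The chain of ideals therefore has exactly $[n/p(\th)]$ nonideal members and is constant afterwards. One index serves all the algebras, including the Zygmund classes, which Theorem B does not cover. It also follows that if $\J_k$ is nonideal for a single $k>n/2$, then $\J_1,\dots,\J_n$ are all nonideal.

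In Section 6 we show that $p(\th)$ takes every value in $\N\cup\{\infty\}$, and that neither integral in \eqref{Phi} can be dropped. In particular, the criterion \eqref{dya} is false for general interpolating Blaschke products, even when $\J_k\ne\{0\}$.

Our second result determines the size of the elements of $\J_k$. Here $U\lesssim V$ means $U\le CV$ with a constant $C$, and $U\asymp V$ means $U\lesssim V\lesssim U$. With $q=[n/k]$, put
$$W_k(z):=R_{q+1}(z)^{\al-kq}\prod_{i=1}^q\min\big\{R_{q+1}(z),\,r_i(z)+1-|z|\big\}^k.$$

\begin{thm}\label{hull}
Let $n<\al\le n+1$, let $\th$ be a nonconstant inner function, and let $k\in\N$. If $\log r_1\notin L^1(\T)$, then $\J_k=\{0\}$. Otherwise there is an outer function $F\in\J_k$ with $\|F\th^k\|_X\lesssim1$ and the following properties.

\smallskip{\rm(a)} Every $f\in\J_k$ satisfies $|f|\lesssim\|f\th^k\|_X\,|F|$ on $\D$.

\smallskip{\rm(b)} For each $\eta>0$, one has $|F(z)|\asymp W_k(z)$ at all points $z\in\cD$ with $R_{q+1}(z)\ge\eta(1-|z|)$. In particular, $|F|\asymp W_k$ on $\T$.

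\smallskip{\rm(c)} The smallest ideal subspace of $X$ containing $\J_k$ is
$$X\cap FH^\infty=\{h\in X:\,|h|=O(W_k)\text{ on }\T\}.$$
The constants depend only on $n,\al,k$ and, in {\rm(b)}, on $\eta$.
\end{thm}

The Zygmund case is excluded here because a logarithmic factor appears. Indeed, let $n=\al=k=1$, let $\th$ be the Blaschke factor with zero $a$, and let $f(z)=(1-\bar az)\log(1-\bar az)$. Then $\|f\th\|_X\lesssim1$, while $|f(a)|/W_1(a)\to\infty$ as $|a|\to1$. We do not determine the ideal hull in the Zygmund classes.

Under the hypotheses of Theorem B, the integrals in \eqref{Phi} can be ignored.

\begin{thm}\label{reg}
Let $\th$ be a finite product of interpolating Blaschke products, with infinitely many zeros, that satisfies \eqref{por}. Let $1\le k\le n$ and $q=[n/k]$.

\smallskip{\rm(a)} $\J_k$ is nonideal if and only if $\sup_jr_{q+1}(z_j)/(1-|z_j|)=\infty$.

\smallskip{\rm(b)} Suppose also that $\th$ is interpolating and $\al>n$, and put
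$$\lambda_j:=(1-|z_j|)^k\,r_{q+1}(z_j)^{\al-kq}\prod_{i=2}^qr_i(z_j)^k.$$
Then $|f(z_j)|=O(\lambda_j)$ for all $f\in\J_k$, and $|f(z_j)|\asymp\lambda_j$ for some $f\in\J_k$. The estimate \eqref{conj} holds for all $f\in\J_k$ if and only if $\sup_jr_{q+1}(z_j)/d_j<\infty$.

\smallskip{\rm(c)} There is an $A^\al$-interpolating Blaschke product for which \eqref{conj} fails, for some $f\in\J_k$, whenever $1\le k\le n/2$ and $n<\al<n+1$.
\end{thm}

For a Blaschke product with simple zeros we have $r_2(z_j)=\min\{1,d_j\}$, so the case $q=1$ gives back Theorem B. Part (c) shows that the range $k>n/2$ in that theorem cannot be enlarged.

Some ingredients are classical. The condition $\log r_1\in L^1$, and the use of outer functions built from the distance to $\si$, go back to Carleson \cite{C} and Taylor and Williams \cite{TW1,TW2}. Control of the Poisson integral of $\log|f|$ at points where $f$ is large compared with $(1-|z|)^\al$ is the main idea in Shirokov's description of the moduli of smooth analytic functions \cite{S2}. The radius $R_1$ refines the quantity $\min\{\dist(\ze,\si),1/|\th'(\ze)|\}$ used in \cite{S1} and \cite{D4}. The equivalence of (i.1)--(iii.1) is formal and follows the argument of \cite{D4}. What replaces free interpolation in our proofs is the fact that the radii $R_m$ control their own logarithmic means (Lemma \ref{geo}(d)). This lets us prescribe the modulus of $F$ without any regularity of $\si$.

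Section 2 studies the radii $R_m$. Section 3 contains the upper estimates and the construction of $F$. The theorems are proved in Sections 4--6.

\section{Preliminaries on the radii $R_m$}

Unless we say otherwise, constants depend only on $n$ and $\al$. We abbreviate
$$\rho:=r_{n+1},\qquad R:=R_{n+1}.$$
Each $r_m$ is $1$-Lipschitz. If $\log r_1\notin L^1(\T)$, then $\Phi\equiv\infty$ and $R_m\equiv0$. Otherwise $\Phi$ is finite, $\si\cap\T$ has length zero, and $R>0$ on $\T\setminus\si$.

For $z\in\cD$ and $0<r\le1$, define a measure on $\T$ by
$$d\om_{z,r}(\xi):=\frac{r\,|d\xi|}{(r+|\xi-z|)^2}.$$
The harmonic measure $\om_z$ of a point $z\in\D$ is comparable to $\om_{z,1-|z|}$. Elementary integration gives, uniformly in $z,a\in\cD$,
\begin{equation}\label{elem}
\int_\T\Big\{1+\log\Big(1+\frac{|\xi-z|}r\Big)+\log^+\frac r{|\xi-a|}\Big\}\,d\om_{z,r}(\xi)\lesssim1.
\end{equation}

\begin{lem}\label{geo}
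Let $z,z'\in\cD$ and $r,r'\in(0,1]$.

\smallskip{\rm(a)} One has
$$\Phi(z',r')\lesssim\Big(\frac{r+|z-z'|}{\min\{r,r'\}}\Big)^2\Phi(z,r).$$
In particular, $\Phi(z,r')\lesssim\Phi(z,r)$ for $r\le r'$, and $R_m\lesssim R_{m'}$ for $m\le m'$.

\smallskip{\rm(b)} If $|z-z'|\le\rho(z)/2$, then $R(z')\asymp R(z)$. In all cases, $R(z)\lesssim R(z')+|z-z'|$.

\smallskip{\rm(c)} $\Phi(z,r)\lesssim 1/R(z)+(r+1-|z|)/r^2$.

\smallskip{\rm(d)} If $r\Phi(z,r)\le K$, then
$$\int_\T\log^+\frac r{\min\{R(\xi),r_1(\xi)\}}\,d\om_{z,r}(\xi)\le C_K.$$
\end{lem}

\begin{proof}
We may assume that $\Phi$ is finite.

(a) If $r'\le r$, compare the three terms of $\Phi$ separately, using
$$r+|w-z|\le\frac{r+|z-z'|}{r'}\,(r'+|w-z'|).$$
If $r'>r$, it now suffices to check that $\Phi(z',r')\lesssim\Phi(z',r)$. The first two terms decrease with the radius. In the third, $\log^+(r'/r_1)\le\log(r'/r)+\log^+(r/r_1)$. By \eqref{elem}, the additional term contributes at most a constant times $\log(r'/r)/r'\le1/r$.

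(b) If $|z-z'|\le\rho(z)/2$, then $\rho(z')\asymp\rho(z)$, and we apply (a) in both directions. Otherwise $R(z)\le\rho(z)<2|z-z'|$.

(c) For $r\ge\rho(z)$ this follows from (a), so let $r<\rho(z)$. The parts of the two integrals over $|w-z|\ge\rho(z)$ and $|\xi-z|\ge\rho(z)/2$ are at most a constant times $\Phi(z,\rho(z))=1/R(z)$. The disk $D(z,\rho(z))$ contains at most $n$ zeros $a_i$ and no other point of $\si$. Since $1-|a_i|\le1-|z|+|a_i-z|$, each of them contributes at most $(r+1-|z|)/r^2$ to the first integral. For $|\xi-z|<\rho(z)/2$ we have
$$\log^+\frac r{r_1(\xi)}\le\log2+\sum_i\log^+\frac r{|\xi-a_i|},$$
so these $\xi$ contribute $O(1/r)$ by \eqref{elem}.

(d) For $\xi\in\T\setminus\si$, apply (a) with $z'=\xi$ and $r'=\rho(\xi)\ge r_1(\xi)$. This gives
$$\log\frac r{R(\xi)}\le C+\log K+2\log\Big(1+\frac{|\xi-z|}r\Big)+2\log^+\frac r{r_1(\xi)}.$$
Now use \eqref{elem} and the inequality $\int\log^+(r/r_1)\,d\om_{z,r}\le r\Phi(z,r)$.
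\end{proof}

We also recall two formulas for divided differences; see \cite{dB}. If $g$ is analytic on a convex domain containing $z$ and the nodes $x_0,\dots,x_l$, then
\begin{equation}\label{HG}
\begin{gathered}
g[x_0,\dots,x_l]=\int_{\Sigma_l}g^{(l)}(t_0x_0+\dots+t_lx_l)\,dt,\\
g(z)=Q(z)+g[x_0,\dots,x_l,z]\prod_{i=0}^l(z-x_i).
\end{gathered}
\end{equation}
Here $\Sigma_l$ is the simplex $\{t_i\ge0,\ \sum t_i=1\}$, of mass $1/l!$, and $Q$ is the Hermite interpolation polynomial of $g$ at the nodes.

\section{Some lemmas}

In the first three lemmas, $g=f\th$ with $f\in\J_1$ and $\|g\|_X\le1$. The derivatives $g^{(s)}$ with $s<\al$ are continuous on $\cD$. For $\ze\in\T$ and $0<r\le1$, let $\Delta(\ze,r)$ be the closed disk with center $(1-r)\ze$ and radius $r/2$, and put
$$M(\ze,r):=\max_{\Delta(\ze,r)}|g|,\qquad N(\ze,r):=M(\ze,r)+r^\al.$$

\begin{lem}\label{tay}
Let $s$ be an integer with $0\le s<\al$. Then $g^{(s)}=0$ on $\si\cap\T$, and
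\begin{equation}\label{t1}
|g^{(s)}(z)|\lesssim N(\ze,r)\,r^{-s}\Big(1+\frac{|z-\ze|}r\Big)^{n+1},\qquad z\in\cD.
\end{equation}
Moreover, for some $\beta=\beta(n,\al)>0$,
\begin{equation}\label{t2}
|g(\xi)|\lesssim N(\ze,r)\Big(1+\frac{|\xi-\ze|}r\Big)^{n+1}\min\Big\{1,\frac{r_1(\xi)}r\Big\}^\beta,\qquad\xi\in\T.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $w\in\si\cap\T$ and that $s<\al$ is the least index with $g^{(s)}(w)\ne0$. Then $h=g/(z-w)^s$ is bounded and has a nonzero limit at $w$. The function $h/\th$ is in the Smirnov class and has bounded boundary values, so it is bounded. This contradicts the fact that $\liminf_{z\to w}|\th(z)|=0$; see \cite[Chapter II]{G}.

Put $a=(1-r)\ze$ and $N=N(\ze,r)$. Cauchy's estimate gives $|g^{(l)}(a)|\lesssim Nr^{-l}$ for $l\le n$. Expand $g^{(s)}$ about $a$ to order $n-s$. Since
\begin{equation}\label{conc}
1-|(1-t)a+tz|\ge(1-t)r+t(1-|z|),\qquad0\le t\le1,
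\end{equation}
the integral remainder is at most
$$|z-a|^{n+1-s}\,r^{\al-n-1}\int_0^1(1-t)^{\al-s-1}dt.$$
This proves \eqref{t1}.

For \eqref{t2} we may assume that $0<d:=r_1(\xi)<r$. Choose $w\in\si$ with $|w-\xi|=d$; then $g(w)=0$. If $\al>1$, integrate \eqref{t1} with $s=1$ along $[w,\xi]$ and take $\beta=1$. If $n=0$, then $|g(\xi)|\lesssim d^\al\le N(d/r)^\al$. The remaining case is $n=\al=1$. Put $b=(1-d)\xi$. The same expansion, now about $b$, gives $|g(\xi)-g(w)|\lesssim d\,|g'(b)|+d$. By \eqref{conc},
$$|g'(b)|\le|g'(a)|+|b-a|\int_0^1\frac{dt}{(1-t)r+td}\lesssim\frac Nr+\frac{r+|\xi-\ze|}{\sqrt{rd}}.$$
As $N\ge r$, we obtain \eqref{t2} with $\beta=1/2$.
\end{proof}

\begin{lem}\label{jen}
There are constants $C_0>0$ and $c_0\in(0,1)$ such that the inequality $M(\ze,r)\ge r^\al$ implies
$$r\Phi(\ze,r)\le C_0\qquad\text{and}\qquad\max_{\Delta(\ze,r)}|\th|\ge c_0.$$
\end{lem}

\begin{proof}
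Choose $b\in\Delta(\ze,r)$ with $|g(b)|=M(\ze,r)\ge N(\ze,r)/2$. The measures $\om_b$ and $\om_{\ze,r}$ are comparable. Substituting \eqref{t2} into the inequality $\log|g(b)|\le\log|\th(b)|+\int\log|g|\,d\om_b$ and using \eqref{elem}, we get
$$\log\frac1{|\th(b)|}+\int_\T\log^+\frac r{r_1}\,d\om_{\ze,r}\lesssim1.$$
Next, the inequality $\log(1/x)\ge(1-x^2)/2$, applied to each Blaschke factor, shows that
$$\log\frac1{|\th(b)|}\gtrsim\int\frac{1-|b|^2}{|1-\bar wb|^2}\,d\nu(w)\gtrsim\int\frac{r\,d\nu(w)}{(r+|w-\ze|)^2}.$$
Both assertions follow.
\end{proof}

\begin{lem}\label{upper}
Let $\ze\in\T$, $0<\de\le1$ and $L\ge1$, and suppose that $R(\ze)\le L\de$. If $\al=n$, suppose also that $\th$ has a zero in $D((1-\de)\ze,\,3\de/4)$. Then $M(\ze,\de)\le C_L\de^\al$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{count}
M(\ze,\de)\lesssim\de^{\al-n-1}(\de+\rho(\ze))^{n+1}.
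\end{equation}
This is trivial if $\rho(\ze)=1$. Otherwise the closed disk of radius $\rho(\ze)$ about $\ze$ contains either $n+1$ zeros or a point $w\in\si\cap\T$. We select nodes $a_0,\dots,a_n$ as follows. If $\al>n$, take those $n+1$ zeros, or $w$ repeated $n+1$ times. If $\al=n$, let $a_0$ be the zero given in the hypothesis, and add either $n$ further zeros from the closed disk or $w$ repeated $n$ times. The Hermite data of $g$ at these nodes involve only derivatives of order less than $\al$ at $w$, and they all vanish by Lemma \ref{tay}.

Let $z\in\Delta(\ze,\de)$ and $x=t_0a_0+\dots+t_na_n+t_{n+1}z$, where $t\in\Sigma_{n+1}$. Then $1-|x|\ge t_{n+1}\de/2$, and for $\al=n$ we also have $1-|x|\ge(t_0+t_{n+1})\de/4$. In both cases
$$\int_{\Sigma_{n+1}}(1-|x|)^{\al-n-1}dt\lesssim\de^{\al-n-1}.$$
Apply \eqref{HG} to $g(\lambda z)$ and let $\lambda\uparrow1$. The interpolation polynomials tend to zero, so $|g(z)|\lesssim\de^{\al-n-1}\prod_i|z-a_i|$. This gives \eqref{count}.

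Now put $r=KL\de$, where $K\ge1$ is a large constant. If $\rho(\ze)\le r$, the lemma follows from \eqref{count}. If $r<\rho(\ze)$, then Lemma \ref{geo}(a) gives
$$r\Phi(\ze,r)\gtrsim r/R(\ze)\ge K.$$
For $K$ large enough, Lemma \ref{jen} forces $M(\ze,r)<r^\al$. Then \eqref{t1} yields $M(\ze,\de)\lesssim r^\al$.
\end{proof}

We turn to the construction, which is valid in the whole range $n\le\al\le n+1$. Write
$$W(z):=W_1(z)=R(z)^{\al-n}\prod_{i=1}^n\min\{R(z),\,r_i(z)+1-|z|\}.$$

\begin{lem}\label{con}
If $\log r_1\in L^1(\T)$, there is an outer function $F\in\J_1$ such that
\begin{equation}\label{der}
|(F\th)^{(l)}(z)|\lesssim(R(z)+1-|z|)^{\al-l},\qquad z\in\D,\quad0\le l\le n+1.
\end{equation}
Moreover, $|F(z)|\asymp W(z)$ whenever $z\in\cD$ and $R(z)\ge\eta(1-|z|)$, with constants that also depend on $\eta>0$.
\end{lem}

\begin{proof}
\emph{Step 1: the modulus.} Fix a smooth function $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Put
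$$\tau(\xi):=c\int_{\T\setminus\si}\varphi\Big(\frac{|\xi-x|}{R(x)}\Big)|dx|,\qquad\xi\in\T\setminus\si.$$
By Lemma \ref{geo}(b), $R(x)\asymp R(\xi)$ wherever the integrand is nonzero, and the integrand equals $1$ on an arc about $\xi$ of length comparable to $R(\xi)$. Hence $\tau$ is smooth on $\T\setminus\si$, with
$$\tau\asymp R,\qquad|\tau^{(l)}|\le C_lR^{1-l}.$$
Derivatives on $\T$ are taken with respect to arc length. We choose $c>0$ so small that $\tau(\xi)\le R(\ze)/2$ whenever $\ze,\xi\in\T\setminus\si$ and $|\xi-\ze|\le R(\ze)/2$.

Next fix a smooth real function $\psi$ on $(0,\infty)$ with $\psi(t)=\log t$ for $t\le1/2$ and $\psi(t)=0$ for $t\ge1$. Define $V$ on $\T\setminus\si$ by
$$\log V(\xi):=\al\log\tau(\xi)+\sum_j\psi\Big(\frac{|\xi-z_j|}{\tau(\xi)}\Big).$$
Since $\tau<\rho$, at most $n$ terms of the sum are nonzero. Also $\psi(t)=\log\min\{t,1\}+O(1)$. Thus $V\asymp W$, and
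\begin{equation}\label{V}
\min\{R,r_1\}^\al\lesssim V\lesssim R^\al.
\end{equation}
By Lemma \ref{geo}(d), $\log V\in L^1(\T)$. Let $F$ be the outer function with modulus $V$ and $F(0)>0$.

For $z\in\D$, $\de=1-|z|$ and $\xi\in\T$, Lemma \ref{geo}(b) gives $R(\xi)\lesssim(R(z)+\de)|\xi-z|/\de$. Take logarithms and integrate against $\om_z$. By \eqref{elem} and \eqref{V},
\begin{equation}\label{Fup}
|F(z)|\lesssim(R(z)+1-|z|)^\al,\qquad z\in\D.
\end{equation}

\emph{Step 2: local structure of $F$.} Fix $\ze\in\T\setminus\si$ and put $r=R(\ze)$. By Lemma \ref{geo}(c),
\begin{equation}\label{good}
r\Phi(\ze,r)\lesssim1.
\end{equation}
Let $a_1,\dots,a_s$ be the zeros of $\th$ in $D(\ze,r)$, so that $0\le s\le n$. Set
$$P(z)=\prod_{i=1}^s\frac{z-a_i}r,\qquad P^*(z)=\prod_{i=1}^s\frac{1-\bar a_iz}r,\qquad u=\log\frac V{r^\al|P^*|}\quad\text{on }\T.$$
Then $F=r^\al P^*e^U$, where
$$U(z)=\frac1{2\pi}\int_\T\frac{\xi+z}{\xi-z}\,u(\xi)\,|d\xi|.$$

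On the arc $I=\T\cap D(\ze,r/2)$ we have $\tau\asymp r$, and only the $a_i$ contribute to the sum defining $V$. Therefore
$$u=(\al-s)\log\frac\tau r+\sum_{i=1}^s(\psi-\log)(t_i)\quad\text{on }I,\qquad t_i:=\frac{|\xi-a_i|}{\tau(\xi)}.$$
The function $\psi-\log$ vanishes near $0$, so it is a smooth function of $t^2$. The $l$th derivative of $t_i^2$ is $O(r^{-l})$ on $I$ for each $l\ge0$. It follows that $|u^{(l)}|\le C_lr^{-l}$ on $I$ for all $l\ge0$.

We also have
\begin{equation}\label{tail}
\int_\T|u|\,d\om_{\ze,r}\lesssim1.
\end{equation}
Indeed, $\log^+(r^\al/V)$ is controlled by \eqref{V}, \eqref{good} and Lemma \ref{geo}(d). The function $\log^+(V/r^\al)$ is controlled by \eqref{V}, Lemma \ref{geo}(b) and \eqref{elem}. Finally, $|\log|P^*||$ is controlled by \eqref{elem}.

We claim that, on $G:=\D\cap D(\ze,r/4)$,
\begin{equation}\label{U}
|\operatorname{Re}U|\lesssim1,\qquad|U^{(l)}|\lesssim r^{-l}\quad(1\le l\le n+1).
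\end{equation}
Write $u=\chi u+(1-\chi)u$. Here $\chi:\T\to[0,1]$ is supported in $I$, equals $1$ on $\T\cap D(\ze,r/3)$, and satisfies $|\chi^{(l)}|\le C_lr^{-l}$. Integration by parts shows that the $j$th Fourier coefficient of $\chi u$ is $O(r(1+r|j|)^{-n-3})$. Summing the power series gives \eqref{U} for this part of $U$. On the support of $1-\chi$, we have $|\xi-z|\gtrsim r+|\xi-\ze|$ for $z\in G$. There the Poisson kernel is $O(r/(r+|\xi-\ze|)^2)$, and so is $r^l$ times the $l$th derivative of $(\xi+z)/(\xi-z)$ in $z$, for $1\le l\le n+1$. The second part of $U$ is therefore handled by \eqref{tail}.

\emph{Step 3: multiplication by $\th$.} The inner function $\th_1=\th P^*/P$ has no zeros and no singular mass in $D(\ze,r)$. It extends analytically to $D(\ze,r/2)$, where
$$\frac{\th_1'(z)}{\th_1(z)}=\sum_{|z_j-\ze|\ge r}\frac{1-|z_j|^2}{(z-z_j)(1-\bar z_jz)}-\int_\T\frac{2\xi\,d\mu(\xi)}{(\xi-z)^2}.$$
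For these $z$, and for $w\in\cD$ with $|w-\ze|\ge r$, both $|z-w|$ and $|1-\bar wz|$ are at least $|w-\ze|/2$. Hence $|\th_1'/\th_1|\lesssim\Phi(\ze,r)\lesssim1/r$. Since $|\th_1(\ze)|=1$, we get $|\th_1|\lesssim1$ on $D(\ze,r/2)$, and so $|\th_1^{(l)}|\lesssim r^{-l}$ on $G$ for $l\le n+1$. The polynomial $P$ obeys the same bounds on $G$. As $F\th=r^\al Pe^U\th_1$, we conclude from \eqref{U} that
\begin{equation}\label{loc}
|(F\th)^{(l)}|\lesssim r^{\al-l}\quad(0\le l\le n+1),\qquad|F|\asymp r^\al|P^*|\qquad\text{on }G.
\end{equation}

\emph{Step 4: conclusion.} Let $z=(1-\de)\ze$, with $\ze\in\T$ and $0<\de\le1$.

Suppose first that $\de<R(\ze)/4$. Then $z\in G$ and $R(z)\asymp R(\ze)$, so \eqref{der} follows from \eqref{loc}. For $i\le s$, with the $a_i$ ordered by distance from $\ze$,
$$|1-\bar a_iz|\asymp|\ze-a_i|+\de=r_i(\ze)+\de\asymp r_i(z)+\de.$$
For $s<i\le n$ we have $r_i(\ze)\ge R(\ze)$. So \eqref{loc} also gives $|F(z)|\asymp W(z)$.

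Suppose now that $\de\ge R(\ze)/4$. Then $R\lesssim\de$ on $D(z,\de/2)$, and \eqref{der} follows from \eqref{Fup} and Cauchy's estimate. If in addition $R(z)\ge\eta\de$, then $W(z)\asymp\de^\al$, and $\de\Phi(z,\de)\le C_\eta$ by Lemma \ref{geo}(c). Lemma \ref{geo}(d) and \eqref{V} give $\int\log^+(\de^\al/V)\,d\om_z\le C_\eta$. Together with \eqref{Fup}, this shows that $|F(z)|\asymp\de^\al$.

By \eqref{der}, $\|F\th\|_X\lesssim1$, and so $F\in\J_1$ by Theorem A(a). Letting $\de\to0$ in the first case gives $|F|\asymp W$ on $\T\setminus\si$. On $\si\cap\T$ both sides vanish, by \eqref{Fup}.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $\J_k$ is ideal and $f\in\J_k$, then $f\th\in X$ and $|f\th|\le|f|$, so $f\th\in\J_k$. Thus $\J_k=\J_{k+1}$. If $\J_k=\J_{k+1}$, then multiplication by $\th$ maps $\J_k$ into itself, and so $\J_k=\J_\infty$. Finally, $\J_\infty$ is ideal by Theorem A(b). It follows that each of (i.1), (ii.1) and (iii.1) is equivalent to $\J_k\ne\J_\infty$.

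We have $R_1(z_j)=0$, and $R_m\lesssim R_{m'}$ for $m\le m'$. Hence (iv.1) means that $q\ge p(\th)$, which is (v.1).

It remains to show that $\J_k\ne\J_\infty$ is equivalent to (iv.1). Passing from $\th$ to $\th^k$ leaves $\J_\infty$ and $r_1$ unchanged, multiplies $\nu$ by $k$, and replaces $r_i$ by $r_{\lceil i/k\rceil}$. Since $\lceil(n+1)/k\rceil=q+1$, the function $R$ of $\th^k$ is comparable to the function $R_{q+1}$ of $\th$. We may therefore assume that $k=1$.

\smallskip\emph{Suppose that {\rm(iv.1)} fails.} Let $f\in\J_1$ and $g=f\th$, with $\|g\|_X\le1$. Put $\eps=c_0^5$, with $c_0$ from Lemma \ref{jen}, and let $z=(1-\de)\ze$ satisfy $|\th(z)|<\eps$. By \eqref{t1} and \eqref{elem},
$$|f(z)|\le\exp\int_\T\log|g|\,d\om_z\lesssim M(\ze,\de)+\de^\al.$$
By Theorem A(b), it suffices to show that $M(\ze,\de)=O(\de^\al)$.

We may assume that $M(\ze,\de)\ge\de^\al$. Then $|\th|\ge c_0$ at some point of $\Delta(\ze,\de)$. If $\th$ had no zeros in $D(z,3\de/4)$, Harnack's inequality for $\log(1/|\th|)$ would give $|\th(z)|\ge c_0^5$. So this disk contains a zero $a$. Since (iv.1) fails,
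$$R(\ze)\lesssim R(a)+|\ze-a|=O(\de),$$
uniformly in $z$. Lemma \ref{upper} now gives the required bound. Hence $\J_1=\J_\infty$.

\smallskip\emph{Suppose that {\rm(iv.1)} holds.} Then $\log r_1\in L^1$. By Theorem A(b), it is enough to find $f\in\J_1$ with
\begin{equation}\label{goal}
\sup_j\frac{|f(z_j)|}{(1-|z_j|)^\al}=\infty.
\end{equation}
Let $a$ run through a sequence of zeros along which $R(a)/\de\to\infty$, where $\de=1-|a|$ and $R(a)\ge\de$. The function $F$ of Lemma \ref{con} satisfies
\begin{equation}\label{Flow}
|F(a)|\asymp W(a)\ge R(a)^{\al-n}\de^n.
\end{equation}
If $\al>n$, then $f=F$ will do.

Now let $\al=n$. Here $W(a)\ge\de^{n-1}\min\{R(a),r_n(a)\}$, so $f=F$ again works if $r_n(a)/\de$ is unbounded. Otherwise we may assume that $r_n(a)<L\de<R(a)$ with a fixed $L$, and we allow constants to depend on $L$. The disk $D(a,L\de)$ then contains $n$ zeros $a_1,\dots,a_n$.

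Put $g=F\th$, so that $|g^{(n)}|\lesssim1$ by \eqref{der}. Given $z\in\D$, write $t=|1-\bar az|$. The convex set $E=\D\cap D(a,(L+1)t)$ contains $z$ and all the $a_i$. For $l<n$ we have $g[a_1,\dots,a_{l+1}]=0$. By \eqref{HG}, some average of $g^{(l)}$ over $E$ vanishes, and so $\sup_E|g^{(l)}|\lesssim t\sup_E|g^{(l+1)}|$. Consequently,
$$|g^{(l)}(z)|\lesssim t^{n-l},\qquad0\le l\le n.$$

Consider the bounded analytic function
$$h_a(z):=\log\Big(1+\frac{R(a)}{1-\bar az}\Big).$$
Since $\operatorname{Re}(1-\bar az)>0$, we have $|h_a^{(l)}(z)|\lesssim t^{-l}$ for $1\le l\le n+1$. By Lemma \ref{geo}(b), $R(a)\lesssim R(z)+t$. As $t\ge1-|z|$, this gives
$$|h_a(z)|\lesssim1+\log^+\frac{R(a)}t\lesssim\frac{R(z)+1-|z|}{1-|z|}.$$
The first of these two bounds shows that $\|gh_a\|_\infty\lesssim1$. The second, with \eqref{der} and Leibniz's rule, yields
$$|(gh_a)^{(n+1)}(z)|\lesssim|g^{(n+1)}(z)h_a(z)|+\frac1t\lesssim\frac1{1-|z|}.$$

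Thus the functions $gh_a$ form a bounded set in the Banach space $Y=X\cap\th H^\infty$, normed by $\|\cdot\|_X$. On the other hand, \eqref{Flow} gives
$$\de^{-n}|F(a)h_a(a)|\gtrsim\log\frac{R(a)}{2\de}\to\infty.$$
So the continuous functionals $y\mapsto\de^{-n}(y/\th)(a)$ on $Y$ have unbounded norms. By the uniform boundedness principle, they are unbounded at some $y\in Y$. The function $f=y/\th$ lies in $\J_1$ by Theorem A(a), and it satisfies \eqref{goal}. \qed

\section{Proof of Theorem \ref{hull}}

We pass from $\th$ to $\th^k$ as in Section 4. For $1\le i\le n$, the index $\lceil i/k\rceil$ takes each of the values $1,\dots,q$ exactly $k$ times, and it equals $q+1$ otherwise. Since $R_{q+1}\le r_{q+1}$, the function $W$ of $\th^k$ is comparable to $W_k$. So we may assume that $k=1$.

Let $f\in\J_1$ and $g=f\th$, with $\|g\|_X\le1$. If $\log r_1\notin L^1$, then \eqref{t2} with $r=1$ gives $\int_\T\log|g|\,|d\xi|=-\infty$, so $f=0$. Otherwise take $F$ from Lemma \ref{con}. It satisfies $\|F\th\|_X\lesssim1$ and (b).

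To prove (a), fix $\ze\in\T\setminus\si$ and put $r=R(\ze)$. Since $\al>n$, Lemma \ref{upper} applies with $\de=r$ and $L=1$. It gives $N(\ze,r)\lesssim r^\al$. By \eqref{t1},
$$|g^{(l)}|\lesssim r^{\al-l}\quad\text{on }\cD\cap D(\ze,r),\qquad0\le l\le n.$$
Let $a_1,\dots,a_s$ be the zeros of $\th$ in $D(\ze,r)$; there are at most $n$ of them. For $z\in\D\cap D(\ze,r)$, formulas \eqref{HG} give
$$|g(z)|=|g[a_1,\dots,a_s,z]|\prod_{i=1}^s|z-a_i|\lesssim r^{\al-s}\prod_{i=1}^s|z-a_i|.$$
Letting $z\to\ze$, we obtain $|g(\ze)|\lesssim W(\ze)\asymp|F(\ze)|$. Hence $|f|\lesssim|F|$ almost everywhere on $\T$. Since $F$ is outer, the same holds on $\D$.

The two sets in (c) coincide because $F$ is outer and $|F|\asymp W$ on $\T$. The space $X\cap FH^\infty$ is ideal, and it contains $\J_1$ by (a). Conversely, an ideal subspace that contains $\J_1$ contains all constant multiples of $F$, and hence all of $X\cap FH^\infty$. \qed

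\section{Proof of Theorem \ref{reg}, and examples}

In this section constants may depend on $\th$.

\smallskip(a) Since $\th$ is a finite product of interpolating Blaschke products, $\nu$ is a Carleson measure \cite[Chapter VII]{G}. By \eqref{por}, there is an integer $m\ge2$ with the following property: whenever an arc $I$ is cut into $m$ equal parts, one of them lies at distance at least $c|I|/2$ from $\si$. Iterating on the remaining parts, we find $\gamma>0$ such that
$$|\{\xi\in I:\dist(\xi,\si)<t|I|\}|\lesssim t^\gamma|I|,\qquad0<t<1.$$
Hence $\int_I\log^+(|I|/\dist(\xi,\si))\,|d\xi|\lesssim|I|$. Splitting both integrals in \eqref{Phi} into dyadic annuli, we get $\Phi(\ze,r)\lesssim1/r$ for $\ze\in\T$. By Lemma \ref{geo}(a), this extends to all $z\in\D$ with $r\ge\eta(1-|z|)$, for any fixed $\eta>0$. Thus
\begin{equation}\label{Rr}
R_{q+1}(z)\asymp r_{q+1}(z)\quad\text{whenever}\quad r_{q+1}(z)\ge\eta(1-|z|).
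\end{equation}
As $R_{q+1}\le r_{q+1}$ everywhere, (a) follows from Theorem \ref{main}.

\smallskip(b) The zeros are now separated, so $r_i(z_j)\ge r_2(z_j)\asymp d_j\gtrsim1-|z_j|$ for $i\ge2$. Also $r_1(z_j)=0$. By \eqref{Rr}, $R_{q+1}(z_j)\gtrsim1-|z_j|$ and $W_k(z_j)\asymp\lambda_j$. The first two assertions therefore follow from Theorem \ref{hull}. For the last one, note that
$$\frac{\lambda_j}{d_j^{\al-k}(1-|z_j|)^k}=\Big(\frac{r_{q+1}(z_j)}{d_j}\Big)^{\al-kq}\prod_{i=2}^q\Big(\frac{r_i(z_j)}{d_j}\Big)^k.$$
Every ratio on the right is bounded below, the first is the largest, and $\al-kq>0$.

\smallskip(c) For $p\in\N$, let $B_p$ be the Blaschke product with zeros
$$(1-4^{-j})\exp\{i(2^{-j}+l\,4^{-j})\},\qquad0\le l<p,\quad 2^j\ge4p.$$
These points are separated, and they form $p$ sequences that approach $\T$ exponentially, so $B_p$ is interpolating. Their radial projections form $p$ sequences tending geometrically to $1$, so \eqref{por} holds. Thus $B_p$ is $A^\al$-interpolating. At a zero of the $j$th group,
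$$r_m\asymp4^{-j}\quad(2\le m\le p),\qquad r_m\asymp2^{-j}\quad(m>p).$$

Take $\th=B_2$ and $2k\le n$, so that $q\ge2$. Returning to a single enumeration $\{z_j\}$ of the zeros, we have
$$d_j^{\al-k}(1-|z_j|)^k\asymp(1-|z_j|)^\al,\qquad\lambda_j\asymp(1-|z_j|)^{k+\al/2}.$$
Since $k+\al/2<\al$, part (b) shows that \eqref{conj} fails. \qed

\medskip The same computation gives $p(B_p)=p$, so the index takes every finite value. We finish with two examples in which $p(\th)=\infty$ although \eqref{dya} holds. In both, the zeros satisfy $1-|z|\gtrsim|1-z|^2$ and $\si\cap\T=\{1\}$. Hence $r_1(\xi)\gtrsim|\xi-1|^2$ on $\T$, and the ideals $\J_k$ are nonzero by Lemma \ref{con}.

First let $\th(z)=B_1(z)\exp\{-(1+z)/(1-z)\}$. The zeros and the radii $r_m$ are those of $B_1$. At the zero with $1-|z|=4^{-j}$ we have $r_m(z)\le|1-z|\lesssim2^{-j}$. The atom of $\mu$ at $1$ therefore makes the first integral in $\Phi(z,r_m(z))$ at least a constant times $4^j$. So $R_m(z)\lesssim1-|z|$ for all $m$, and $p(\th)=\infty$, whereas $p(B_1)=1$.

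Second, let $\th$ be the Blaschke product whose zeros, for $j\ge4$, are the rows
$$(1-4^{-j})\exp\{i(2^{-j}+l\,4^{-j})\},\qquad0\le l\le2^{j-2},$$
together with the points $a_j=(1-2^{-j}/j)\exp(3i\cdot2^{-j-1})$. The zeros are separated and $\nu$ is a Carleson measure, so $\th$ is interpolating. Fix $m\ge2$. At the points of the $j$th row we have $r_m=O(4^{-j})$. On the other hand, $r_m(a_j)\asymp2^{-j}$, so \eqref{dya} holds. On the arc of length $2^{-j-2}$ lying under the $j$th row, $r_1\lesssim4^{-j}$. For large $j$, the second integral in $\Phi(a_j,r_m(a_j))$ is thus at least a constant times $j2^j$. Hence $R_m(a_j)\lesssim1-|a_j|$, and $p(\th)=\infty$. By Theorem \ref{main}, all the $\J_k$ coincide and are ideal, in every algebra $X_n^\al$.

\end{document}
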